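# Individual Fairness and the Core in Metric Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $k$ centers are chosen to represent agents in a metric space, fairness can be demanded on behalf of groups (the *core*) or of single agents (*individual fairness*). If every agent can serve as a center, each criterion can be approximated within a factor of 2, and neither factor can be improved. We show that the two optimal guarantees are incompatible, and we determine exactly what each one costs in terms of the other. Insisting on 2-individual fairness raises the best possible core approximation to $1+\sqrt2$, so Greedy Capture is optimal among all such rules. Insisting on the 2-core raises the best possible individual fairness factor to 3. We further show that it is NP-complete to decide whether an instance allows both guarantees at once. On tree metrics, by contrast, both can always be achieved efficiently.

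## 1 Introduction

We study the task of selecting $k$ centers for $n$ agents who are located in a metric space and want a center nearby. This task arises when placing public facilities (Jung et al., 2020), when clustering data about people (Chen et al., 2019), and when selecting citizens' panels (Ebadian and Micha, 2025).

Two fairness criteria have received particular attention. Both start from the premise that $n/k$ agents are entitled to one center. The first concerns *groups*: a clustering is in the $\alpha$-*core* if no $n/k$ agents can name a location that is more than $\alpha$ times closer to each of them than their current center (Chen et al., 2019). The second concerns *individuals*: a clustering is $\beta$-*individually fair* if every agent has a center within $\beta$ times the radius of the smallest ball around her that contains $n/k$ agents (Jung et al., 2020).

Throughout, we assume that every agent's location is an admissible center. Jung et al. (2020) showed that the best possible individual fairness factor is then 2. For the core, the best known factor was for a long time $1+\sqrt2$, attained by the *Greedy Capture* algorithm of Chen et al. (2019). Kellerhals and Peters (2024) observed that one clustering can provide both guarantees, since both follow from an axiom called *metric justified representation*. There was thus no visible conflict between the two criteria.

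Recently, Cookson et al. (2026b) proved that the 2-core is always nonempty, which is optimal.[^1] Their clustering, like every clustering in the 2-core, is 3-individually fair, but no better factor is known for it. This leaves open whether the optimal factor of 2 can be achieved for both criteria at once. More modestly, one may ask whether either of the known pairs of factors, $(\alpha,\beta)=(1+\sqrt2,\,2)$ and $(2,3)$, can be improved in one coordinate without a loss in the other.

In this paper, we answer both questions in the negative. For every $\alpha<1+\sqrt2$, we give an instance in which no 2-individually fair clustering is in the $\alpha$-core. It follows that no rule satisfying metric justified representation has a better core guarantee than Greedy Capture. For every $\beta<3$, we give an instance in which no clustering in the 2-core is $\beta$-individually fair. Both bounds are tight, and both hold when the admissible centers are exactly the agents' locations.[^2] Moreover, we show that it is NP-complete to decide whether the two factors of 2 are compatible in a given instance. Finally, we turn to restricted domains and show that the conflict disappears on trees.

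[^1]: If the admissible centers are arbitrary, the optimal core factor lies between 2.1508 (Cookson et al., 2026a) and $1+\sqrt2$. We do not close this gap.

[^2]: The closest earlier results are those of Kellerhals and Peters (2024), who show that their implications between the two criteria are tight. This requires *some* clustering that does well on one criterion and badly on the other. Our results concern *all* clusterings of an instance, and therefore apply to every rule.

## 2 Preliminaries

An *instance* consists of a set $N$ of $n$ agents, a finite set $C$ of candidates, a metric $d$ on their locations, and an integer $k\ge1$. Several agents may share a location. We write $N\subseteq C$ if every agent's location is a candidate, and $N=C$ if there are no other candidates. A *clustering* is a nonempty set $X\subseteq C$ of at most $k$ *centers*, and we let $d(i,X)=\min_{x\in X}d(i,x)$.

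The *radius* $r(i)$ of agent $i$ is the smallest $r$ such that at least $n/k$ agents, including $i$, are within distance $r$ of $i$. The following notions are due to Chen et al. (2019), Jung et al. (2020), and Kellerhals and Peters (2024), respectively.

**Definition 1.** Let $\alpha,\beta\ge1$. A clustering $X$

- is in the *$\alpha$-core* if there are no $c\in C$ and $S\subseteq N$ with $|S|\ge n/k$ such that $\alpha\, d(i,c)<d(i,X)$ for all $i\in S$;
- is *$\beta$-individually fair ($\beta$-IF)* if $d(i,X)\le\beta\, r(i)$ for all $i\in N$;
- provides *metric justified representation (mJR)* if, whenever at least $n/k$ agents are all within distance $y$ of some candidate, one of them is within distance $y$ of $X$.

We use the following known results, all stated for $N\subseteq C$.

- **(F1)** Greedy Capture provides mJR, and every mJR clustering is in the $(1+\sqrt2)$-core and is 2-IF (Chen et al., 2019; Kellerhals and Peters, 2024).
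- **(F2)** Every clustering in the $\alpha$-core is $(1+\alpha)$-IF (Kellerhals and Peters, 2024).
- **(F3)** Every instance has a clustering in the 2-core (Cookson et al., 2026b, Theorem 1.1).

The two statements about individual fairness have the same short proof. Consider the agents within distance $r(i)$ of $i$, together with the candidate at the location of $i$. One of these agents has a center within distance $r(i)$ under mJR, and within distance $\alpha\, r(i)$ in the $\alpha$-core. The triangle inequality gives the claims.

## 3 Individual Fairness versus the Core

In this section, we prove our main results. Our instances consist of distant copies of a small metric space that cannot be served well by a single center. This way of passing from one center to many is standard; see Chen et al. (2019) and, for a general version, Cookson et al. (2026a).

**Definition 2 (Block).** A *block* is a finite metric space whose points are divided into *towns* and at least one *outpost*. Towns have positive integer weights with an odd total $W\ge3$. A *majority* is a set of towns of weight at least $(W+1)/2$. For an outpost $z$, let $\rho(z)$ be the smallest radius of a ball around $z$ that contains a majority. A point $x$ of the block is

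- *$\alpha$-dominated* if there are a point $y$ and a majority $S$ such that $\alpha\, d(v,y)<d(v,x)$ for all $v\in S$;
- *$\beta$-remote* if there is an outpost $z$ with $d(z,x)>\beta\,\rho(z)$.

Towns will be heavily populated, whereas each outpost will host a single agent. Outposts are thus irrelevant for the size of a group, but they have individual claims.

**Lemma 1.** *Let $\alpha\ge1$ and $1\le\beta\le3$. Suppose there is a block of total weight $W$ in which every point is $\alpha$-dominated or $\beta$-remote. Then for every $k\ge W+2$ there is an instance with $N=C$ in which no $\beta$-IF clustering is in the $\alpha$-core.*

*Proof.* Let $L$ be the number of outposts and $\Delta$ the diameter of the block. Set
$$g=\frac{W+3}{2},\qquad M=gL,\qquad q=\frac{(W+1)M}{2}.$$
Take $g$ copies of the block. Place one agent at each outpost and $wM$ agents at each town of weight $w$. Add $k-W-2$ isolated points with $q$ agents each. Any two points that do not belong to the same copy have distance $4\Delta$, and all points are candidates.

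The copies contain $g(WM+L)=(gW+1)M=(W+2)q$ agents in total, so $n/k=q$. Since $L<M$, a set of points within one copy hosts at least $q$ agents if and only if it contains a majority. In particular, the agent at an outpost $z$ has radius $\rho(z)\le\Delta$.

Let $X$ be a $\beta$-IF clustering. Agents at isolated points have radius 0, so $X$ contains all isolated points. Since $4\Delta>\beta\Delta$, every copy contains a center as well. The copies together contain at most $W+2=2g-1$ centers, so some copy contains exactly one center $x$. For all agents of this copy, $x$ is the closest center.

As $X$ is $\beta$-IF, the point $x$ is not $\beta$-remote. Hence it is $\alpha$-dominated by some point $y$ and some majority $S$. The towns in $S$ host at least $q$ agents, and together with $y$ they show that $X$ is not in the $\alpha$-core. ∎

### 3.1 Optimal Individual Fairness

We first ask how well the core can be approximated by clusterings that are optimally fair to individuals. The following example shows the source of the conflict. It is a variant of the three equally spaced voters on a circle that Filtser and Filtser (2024) use for their lower bound on plurality points.

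**Example 1.** Take three towns $v_0,v_1,v_2$ of weight 1, with indices modulo 3. For each $i$ there are two outposts. The *hub* $h_i$ is joined to $v_i$ and $v_{i+1}$ by edges of length 5. The outpost $p_i$ is joined to $v_{i+1}$ by an edge of length 2 and to $v_{i+2}$ by an edge of length 6. Distances are shortest-path distances, so $\rho(h_i)=5$. Up to rotation, there are three choices for a single center.

| Center | to $v_0$ | to $v_1$ | to $v_2$ | Reason for failure |
|---|---|---|---|---|
| $h_0$ | 5 | 5 | 13 | 2-dominated: $v_1$ and $v_2$ deviate to $p_0$ |
| $p_0$ | 10 | 2 | 6 | 2-remote: distance 11 from $h_2$ |
| $v_2$ | 8 | 8 | 0 | 2-remote: distance 13 from $h_0$ |

Only the hubs are acceptable to all individuals, and every hub is rejected by a majority.

Adjusting the edge lengths gives a bound for the whole range of $\alpha$. Let
$$\gamma(\alpha)=\frac{\alpha+1}{\alpha(\alpha-1)}.$$
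This function is decreasing for $\alpha>1$, with $\gamma(2)=3/2$ and $\gamma(1+\sqrt2)=1$.

**Theorem 2.** *Let $2\le\alpha<1+\sqrt2$ and $1\le\beta<1+\gamma(\alpha)$. For every $k\ge5$, there is an instance with $N=C$ in which no $\beta$-IF clustering is in the $\alpha$-core.*

*Proof.* We have $(1+1/\alpha)/(\alpha-1)=\gamma(\alpha)>\max\{1,\beta-1\}$. We can therefore choose $a$ and $b$ such that
$$0<a<\frac1\alpha\qquad\text{and}\qquad \max\{1,\beta-1\}<b<\frac{1+a}{\alpha-1}.$$
Then $a<b$ and $a+b<1/\alpha+\gamma(\alpha)\le2$. Take the graph of Example 1 and replace the edge lengths $5,2,6$ by $1,a,b$, respectively.

Any two towns are joined through a hub by a path of length 2, and through some $p_i$ by a path of length $a+b$. Their distance is thus $a+b$. As outposts are adjacent only to towns, we obtain
$$d(h_i,v_i)=d(h_i,v_{i+1})=1,\qquad d(h_i,v_{i+2})=1+a+b,$$
$$d(p_i,v_{i+1})=a,\qquad d(p_i,v_{i+2})=b,\qquad d(p_i,v_i)=2a+b.$$
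Any two towns form a majority, so $\rho(h_i)=1$. We check the three kinds of points.

- The hub $h_i$ is $\alpha$-dominated by $p_i$ and the majority $\{v_{i+1},v_{i+2}\}$, because $\alpha a<1$ and $\alpha b<1+a+b$.
- The town $v_{i+2}$ is $\beta$-remote, because $d(h_i,v_{i+2})=1+a+b>\beta$.
- The outpost $p_i$ is $\beta$-remote. Indeed, the neighbors of $h_{i+2}$ are $v_{i+2}$ and $v_i$, so $d(h_{i+2},p_i)=1+\min\{b,\,2a+b\}=1+b>\beta$.

The claim follows from Lemma 1 with $W=3$. ∎

Since $\gamma(\alpha)>1$ throughout the range, Theorem 2 always applies to $\beta=2$. Together with (F1), this determines the best core guarantee that is compatible with optimal individual fairness.

**Corollary 3.** *The smallest $\alpha$ such that every instance with $N\subseteq C$ has a 2-IF clustering in the $\alpha$-core is $1+\sqrt2$.*

### 3.2 Relation to other Proportionality Axioms

Metric justified representation is the weakest of the metric representation axioms studied by Kellerhals and Peters (2024). It is satisfied by Greedy Capture and by the spatial expanding approvals rule of Aziz et al. (2024). One might hope to improve on $1+\sqrt2$ by choosing carefully among the mJR clusterings, for instance through better tie-breaking, a stronger axiom, or a better use of leftover centers. As mJR implies 2-IF, Theorem 2 rules out all such approaches.

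**Corollary 4.** *For every $\alpha<1+\sqrt2$ and $k\ge5$, there is an instance with $N=C$ in which no mJR clustering is in the $\alpha$-core. In particular, mJR is incompatible with the 2-core.*

Hence, every rule that satisfies mJR has a worst-case core factor of exactly $1+\sqrt2$, regardless of its running time.

### 3.3 Optimal Core Approximation

Next, we ask how fair to individuals a clustering in the 2-core can be. Theorem 2 gives a lower bound of $5/2$. It stops there because $p_i$ is excluded only by being remote. To reach 3, we build a block in which *every* outpost is dominated, so that only the towns need to be remote.

The idea is as follows. Suppose all towns have pairwise distance $2K$. Consider an outpost at distance $x$ from one town, at distance $2K-x$ from the other towns of some majority, and at distance $2K+x$ from the remaining towns. Now take a second majority that meets the first in exactly one of the towns at distance $2K-x$. An outpost of the same form for this majority, at distance $K-x/2$ from the shared town, halves the distance of all its members. We arrange five majorities in a cycle and perturb the distances so that all these improvements become strict. Cycles of deviating majorities also underlie the lower bounds of Cookson et al. (2026a).

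**Theorem 5.** *For every $1\le\beta<3$ there is an $\alpha>2$ with the following property. For every $k\ge11$, there is an instance with $N=C$ in which no clustering in the $\alpha$-core is $\beta$-IF.*

*Proof.* Choose an integer $K\ge96$ with $3K-14>\beta(K+41)$, and let $\alpha=2+1/(2K)$.

**Towns.** There are five towns $1,\dots,5$, with indices modulo 5 and weights $2,1,1,2,3$. Thus $W=9$, and each of the sets
$$S_1=\{1,2,4\},\quad S_2=\{2,3,5\},\quad S_3=\{1,3,4\},\quad S_4=\{4,5\},\quad S_5=\{1,5\}$$
has weight 5 and is a majority. For every $t$, we have
$$S_{t-1}\cap S_t=\{t\}. \tag{1}$$
For distinct towns $u,v$, let $D(u,v)=2K+3\delta_{uv}$, where $\delta$ is the following symmetric table.

| $\delta$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| **1** | – | 2 | 1 | 3 | 3 |
| **2** | 2 | – | 1 | 0 | 2 |
| **3** | 1 | 1 | – | 0 | 9 |
| **4** | 3 | 0 | 0 | – | 4 |
| **5** | 3 | 2 | 9 | 4 | – |

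All these distances lie in $[2K,\,2K+27]$, so $D$ is a metric. The table is chosen such that $2\delta_{tv}+1=\delta_{t-1,v}+\delta_{t-1,t}$ for all $t$ and all $v\in S_t\setminus\{t\}$. There are eight such pairs.

| $(t,v)$ | (1,2) | (1,4) | (2,3) | (2,5) | (3,1) | (3,4) | (4,5) | (5,1) |
|---|---|---|---|---|---|---|---|---|
| $2\delta_{tv}+1$ | 5 | 7 | 3 | 5 | 3 | 1 | 9 | 7 |
| $\delta_{t-1,v}+\delta_{t-1,t}$ | 2+3 | 4+3 | 1+2 | 3+2 | 2+1 | 0+1 | 9+0 | 3+4 |

In terms of $D$, this reads
$$2D(t,v)=D(t-1,v)+D(t-1,t)-3\qquad\text{for all } v\in S_t\setminus\{t\}. \tag{2}$$

**Outposts.** For every town $t$ and every integer $x$ with $54\le x\le K-14$, there is an outpost $z_{t,x}$. We join it to each town $v$ by an edge of length
$$f_{t,x}(v)=\begin{cases}x&\text{if }v=t,\\ D(t,v)-x&\text{if }v\in S_t\setminus\{t\},\\ D(t,v)+x&\text{if }v\notin S_t.\end{cases}$$
We also join any two towns $u,v$ by an edge of length $D(u,v)$. Let $d$ be the shortest-path metric of this graph.

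We claim that $d$ agrees with all edge lengths. Writing $f=f_{t,x}$, we first show that
$$|f(u)-f(v)|\le D(u,v)\le f(u)+f(v)\qquad\text{for all towns } u\ne v. \tag{3}$$
If $u=t$, this follows directly from the definition of $f$ and from $0<x<K$. If $t\notin\{u,v\}$, then $f(u)$ and $f(v)$ both lie in $[2K-x,\;2K+27+x]$. Their difference is thus at most $2x+27<2K$, and their sum is at least $4K-2x>2K+27$. This proves (3).

By the second inequality in (3), no path between towns is shortened by visiting an outpost, so $d=D$ on towns. By the first inequality, $d(z_{t,x},v)=\min_u\,(f(u)+d(u,v))=f(v)$. This proves the claim.

**Every outpost is $\alpha$-dominated.** Consider an outpost $z=z_{t-1,x}$, and abbreviate $D_0=D(t-1,t)$. Let $y$ be the integer with
$$D_0-x-2\le 2y\le D_0-x-1.$$
Then $2y\ge K+12\ge108$ and $2y\le 2K-28$, so $z'=z_{t,y}$ is an outpost. We show that
$$2\,d(v,z')+1\le d(v,z)\qquad\text{for all }v\in S_t. \tag{4}$$
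The town $v=t$ belongs to $S_{t-1}\setminus\{t-1\}$, and hence $d(t,z)=D_0-x\ge 2y+1$. Every other $v\in S_t$ lies outside $S_{t-1}$ by (1). Using (2), we get
$$2\,d(v,z')+1=D(t-1,v)+D_0-2-2y\le D(t-1,v)+x=d(v,z).$$
This proves (4). Moreover, $54\le y<K$ implies $d(v,z')<2K$ for all $v\in S_t$. Hence $\alpha\,d(v,z')<2\,d(v,z')+1\le d(v,z)$, as required.

**Every town is $\beta$-remote.** Consider a town $v$ and let $t=v+1$. Since $v\in S_{t-1}$, equation (1) gives $v\notin S_t$. Let $z=z_{t,K-14}$. All towns of the majority $S_t$ are within distance $K+41$ of $z$, so $\rho(z)\le K+41$. On the other hand,
$$d(z,v)=D(t,v)+K-14\ge 3K-14>\beta\,\rho(z).$$

The theorem now follows from Lemma 1 with $W=9$. ∎

The 2-core is contained in the $\alpha$-core for every $\alpha>2$. Combining Theorem 5 with (F2) and (F3) therefore gives the counterpart of Corollary 3.

**Corollary 6.** *The smallest $\beta$ such that every instance with $N\subseteq C$ has a $\beta$-IF clustering in the 2-core is 3.*

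Thus, the generic implication (F2) already gives the best individual guarantee that any rule selecting from the 2-core can offer.

### 3.4 Computational Complexity

A 2-IF clustering always exists, and so does a clustering in the 2-core. It is nevertheless hard to tell whether one clustering can have both properties.

**Theorem 7.** *It is NP-complete to decide whether an instance has a 2-IF clustering in the 2-core, even if $N=C$.*

*Proof.* Both properties can be verified in polynomial time. For hardness, we reduce from *set cover* (Karp, 1972). Here, we are given a universe of $e$ elements, a family $\mathcal F$ of nonempty sets covering it, and an integer $t\le e$. The question is whether at most $t$ of the sets cover the universe. We may assume $e/2<t\le e$: it suffices to add $e+1$ new elements, each contained only in its own singleton set, and to increase $t$ by $e+1$.

For each element, we take a copy of the block from Example 1. For each set $F\in\mathcal F$, we add a *set point* and join it by edges of length 10 to all towns in the blocks of the elements of $F$. Distances are shortest-path distances, truncated at 100. Distances within a block do not change, and towns in different blocks have distance at least 20.

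We place one agent at each of the $L=6e+|\mathcal F|$ outposts and set points, and $M=3L$ agents at each town. All points are candidates, and $k=e+t$. Since $n=3eM+L$ and $(3e+1)/2\le k\le2e$, we have
$$M+L<n/k\le2M.$$
Hence, a set of points hosts at least $n/k$ agents if and only if it contains two towns. The radius is therefore 5 at hubs, 6 at the outposts $p_i$, 8 at towns, and 10 at set points.

Suppose there is a cover with at most $t$ sets. Let $X$ consist of their set points and the hub $h_0$ of every block. The distance to $X$ is at most 10 for hubs and towns, at most 11 for the outposts $p_i$, and at most 15 for set points. So $X$ is 2-IF.

A group violating the 2-core would contain agents from two different towns $u$ and $v$. By the triangle inequality, these would satisfy
$$2\,d(u,v)<d(u,X)+d(v,X).$$
If $u$ and $v$ are in the same block, one of them is adjacent to $h_0$, so the left side is 16 and the right side is at most 15. Otherwise, the left side is at least 40 and the right side is at most 20. Thus $X$ is in the 2-core.

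Conversely, let $X$ be a 2-IF clustering in the 2-core. Every hub has a center within distance 10, and all points outside its block are at distance at least 15. So every block contains a center.

Suppose some block contains exactly one center $x$, and no set point adjacent to this block is in $X$. Then all other centers are at distance at least 20 from every point of the block, while $x$ is within distance 13 of its towns. By Example 1, the point $x$ is 2-remote or 2-dominated. In the first case $X$ is not 2-IF, and in the second case it is not in the 2-core.

Hence, every block is adjacent to a selected set point or contains at least two centers. Take the sets of all selected set points, and add one covering set for each block with at least two centers. This yields a cover of size at most $|X|-e\le t$. ∎

## 4 Domain Restrictions

Our lower bounds use general metrics, and additional structure can remove the conflict. In Euclidean space with every point admissible as a center, Greedy Capture selects from the 2-core (Micha and Shah, 2020), so it attains both factors of 2.

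We show that the two factors are also compatible on trees, even if centers must be placed at agents. An instance is a *tree instance* if agents and candidates are located at vertices of a given edge-weighted tree and $d$ is the path metric. The first step of the proof is the procedure that Micha and Shah (2020) use when all vertices are candidates.

**Proposition 8.** *For every tree instance with $N\subseteq C$, a 2-IF clustering in the 2-core exists and can be found in polynomial time.*

*Proof.* Root the tree arbitrarily and start with $Y=\emptyset$. As long as at least $n/k$ agents remain, choose a deepest vertex whose remaining subtree hosts at least $n/k$ agents. Add this vertex to $Y$ and delete its subtree. Then $1\le|Y|\le k$, and every component of the original tree without $Y$ hosts fewer than $n/k$ agents. Consequently, every connected subgraph hosting at least $n/k$ agents contains a vertex of $Y$.

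Let $X$ contain, for each $y\in Y$, the location of an agent closest to $y$. By the triangle inequality, $d(i,X)\le2\,d(i,y)$ for all $i\in N$ and $y\in Y$.

Consider a candidate $c$ and a group $S$ with $|S|\ge n/k$. The union of the paths from $c$ to the members of $S$ is connected. So some $y\in Y$ lies on the path from $c$ to some $j\in S$. Then $d(j,X)\le2\,d(j,y)\le 2\,d(j,c)$, which shows that $X$ is in the 2-core.

Now let $c$ be the location of an agent $i$, and let $S$ consist of the agents within distance $r(i)$ of $i$. The vertex $y$ found above satisfies $d(i,y)\le r(i)$. Hence $d(i,X)\le2\,r(i)$, and $X$ is 2-IF. ∎

## 5 Discussion

We have shown that optimal fairness for individuals and optimal fairness for groups are incompatible in metric clustering. Greedy Capture and the 2-core clusterings of Cookson et al. (2026b) form the two ends of a trade-off, and neither can be improved without giving up its optimal guarantee.

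This also constrains the search for a polynomial-time 2-core algorithm, which Cookson et al. (2026b) leave open. Any such algorithm must sometimes violate mJR, and its individual fairness factor must come arbitrarily close to 3.

We have not determined the trade-off between the two ends. For $2<\alpha<1+\sqrt2$, the best individual fairness factor compatible with the $\alpha$-core lies between $1+\gamma(\alpha)$ and 3, and Theorem 5 shows that it tends to 3 as $\alpha$ approaches 2. It remains open whether some rule guarantees $\alpha<1+\sqrt2$ and $\beta<3$ at the same time.
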